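\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Tabs}{T_{\mathrm{A}}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\let\epsilon=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\restatedname}{}
\newtheorem*{restatedinner}{\restatedname}
\newenvironment{restated}[1]
  {\renewcommand{\restatedname}{Theorem~\ref{#1}}\begin{restatedinner}}
  {\end{restatedinner}}

\title{Slow Absorption of the Moran Process: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Moran process, mutants of fitness $r>1$ compete with non-mutants for the
vertices of a graph until one type dies out. D\'{\i}az, Goldberg, Richerby and Serna
constructed digraphs $G_{r,N}$, with $\Theta(N)$ vertices, on which this takes
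exponential expected time. We prove this in half a page, by computing the drift of
one explicit potential function. Our lower bound is $\frac13\min(r,2)^N$. For
$r\geq2$, it improves the constant in their bound, which has order~$2^N$. For
$1<r<2$, we show that the true order is~$r^N$, so their bound needs correcting in
this range. It becomes valid, by the same short proof, once the clique in $G_{r,N}$
is enlarged by a constant factor. The method also gives a short proof of their upper
and lower bounds for regular digraphs.
\end{abstract}

\section{Introduction}

The Moran process~\cite{Moran}, in the form introduced by Lieberman, Hauert and
Nowak~\cite{LHN}, describes a population with one individual on each vertex of a
digraph. An individual is either a \emph{mutant}, of fitness~$r$, or a
\emph{non-mutant}, of fitness~$1$. We always take $r>1$. In each step, a vertex is
picked with probability proportional to its fitness and passes its type to a
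uniformly random out-neighbour. At the start, one uniformly random vertex is a
mutant. The \emph{absorption time}~$\Tabs$ is the number of steps until a single type
remains.

On connected undirected graphs, $E[\Tabs]$ is polynomial in the number of vertices,
so the probability that the mutants win can be estimated efficiently by
simulation~\cite{DGMRSS}. D\'{\i}az, Goldberg, Richerby and Serna~\cite{DGRS} showed
that, on strongly connected digraphs, $E[\Tabs]$ can be exponential. That theorem is
the subject of this paper.

\subsection{Our contributions}

\subsubsection{Slow absorption}

The digraph $G_{r,N}$ of~\cite{DGRS} consists of a clique on $N$ vertices and a long
directed path that leaves the clique and returns to it. Extra edges make it hard for
mutants to cross the first $N$ vertices of the path. Theorem~4 of~\cite{DGRS} states
that, with $\epsilon_r=\min(r-1,1)$ and $N$ large in terms of~$r$,
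\begin{equation}\label{eq:original}
  E[\Tabs]\;\geq\;\frac1{16}\floor{\frac{\epsilon_r}{32}(2^N-1)}
                  \frac{\epsilon_r}{4\ceil{r}+3}\,.
\end{equation}
It costs nothing to give the clique its own size~$M$. We call the resulting digraph
$G_{r,M,N}$, so that $G_{r,N}=G_{r,N,N}$. It is defined in Section~\ref{sec:family},
and in Section~\ref{sec:lower} we prove the following.

\newcommand{\THMmain}{Let $r>1$, $M\geq 2r^3/(r-1)^2$ and $N\geq1$. The Moran process
on $G_{r,M,N}$ satisfies
\[ E[\Tabs]\;\geq\;\frac{1}{r^{1-M}+2^{-N}}\,. \]}
\begin{theorem}\label{thm:main}\THMmain\end{theorem}

\begin{corollary}\label{cor:main}
Let $r>1$, $\rho=\min(r,2)$ and $N\geq 2r^3/(r-1)^2$.
\begin{itemize}
\item[(a)] On $G_{r,N}$, we have $E[\Tabs]\geq\rho^N/3$.
\item[(b)] On $G_{r,M,N}$ with $M=\ceil{N/\log_2\rho}$, we have $E[\Tabs]\geq2^N/3$.
\end{itemize}
\end{corollary}

Both parts follow from Theorem~\ref{thm:main} because $r^{1-M}\leq2\rho^{-M}$ and
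$2^{-N}\leq\rho^{-N}$. The digraphs have $n=\Theta(N)$ vertices, so either part gives
$E[\Tabs]=2^{\Omega(n)}$ for every fixed $r>1$.

The right-hand side of~\eqref{eq:original} is less than $2^N/5632$. Hence part~(a)
proves \eqref{eq:original}, exactly as stated, for all $r\geq2$. Part~(b) proves it
for all $r>1$, but when $r<2$ the clique is larger by a factor depending on~$r$.
Some such change is unavoidable, as we show in Section~\ref{sec:upper}.

\newcommand{\THMsharp}{For fixed $r$ with $1<r<2$, the Moran process on $G_{r,N}$
satisfies $E[\Tabs]=\Theta(r^N)$.}
\begin{theorem}\label{thm:sharp}\THMsharp\end{theorem}

Thus \eqref{eq:original} is false for $G_{r,N}$ when $1<r<2$ and $N$ is large, and in
that range Corollary~\ref{cor:main}(a) is best possible up to a constant
factor.\footnote{Statements and numbering from~\cite{DGRS} refer to the arXiv version,
which is the only one we have examined. The slip is in the proof of Lemma~23 there,
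where $N$ is to be chosen so that a quantity of order~$2^N$ is bounded by one that is
less than $(1+\epsilon_r)^{N/2}$. The conclusion that absorption takes exponential
time is unaffected.} Theorem~\ref{thm:sharp} serves only to justify this correction
and plays no part in the lower bound.

\subsubsection{Regular digraphs}

A digraph is \emph{$\Delta$-regular} if all in-degrees and out-degrees
equal~$\Delta$. In Section~\ref{sec:regular}, the same method gives a short proof of
the complementary result of~\cite{DGRS} (see Theorem~1 and Corollary~15 there). We
write $H_k=\sum_{j=1}^k1/j$.

\newcommand{\THMregular}{Let $G$ be a strongly connected $\Delta$-regular digraph on
$n$ vertices, and let $m_k$ be the least number of edges leaving a set of $k$
vertices. Then
\[ \frac{r-1}{r^2}\,nH_{n-1}\;\leq\;E[\Tabs]\;\leq\;
   n\Delta\sum_{k=1}^{n-1}\frac1{m_k}\;\leq\;n^2\Delta\,. \]}
\begin{theorem}\label{thm:regular}\THMregular\end{theorem}

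\subsubsection{One potential function}

The construction and the intuition behind it are due to~\cite{DGRS}: mutants are slow
to die out in the clique and slow to cross the path. The proof there has four lemmas.
They show that the clique has a fair chance of becoming half full within $N^3$ steps,
that it is then unlikely to empty soon, and that the path is unlikely to be crossed
soon. They use several comparisons with random walks, two Chernoff bounds and union
bounds over times and excursions.

We replace all of these by one calculation. A function~$g$ measures the mutants' hold
on the clique, and a function~$h$ measures their progress along the path. If the first
mutant is in the clique, then $h-g$ is negative at the start, but it is non-negative
at absorption. Its drift is at most $r^{1-M}+2^{-N}$, so the change of sign takes a
long time. No division into phases, coupling or tail bound is needed.

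\subsection{Previous work}

Bounding a hitting time by the drift of a potential is a standard technique.
Lemma~\ref{lem:drift} is a form of the additive drift theorem of He and
Yao~\cite{HY}; G\"obel, K\"otzing and Krejca~\cite{GKK} give an exposition, with an
application to Moran's original process. The function~$g$ is the classical scale
function of a birth-and-death chain. On undirected graphs, potentials were used to
bound $E[\Tabs]$ from above by D\'{\i}az et al.~\cite{DGMRSS} and by Goldberg,
Lapinskas and Richerby~\cite{GLR}. The latter also use geometrically weighted
vertices, as we do in~$h$. A lower bound of the kind in Theorem~\ref{thm:regular},
valid for arbitrary graphs, was given by Tkadlec et al.~\cite[Appendix~1]{TPCN}.

Brewster, Nowak and Tkadlec~\cite{BNT} give conditions under which absorption on a
digraph is fast, and illustrate slow fixation on another family by simulation.
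Brewster et al.~\cite{BSRCTN} obtain absorption time $2^{\Omega(n\log n)}$ on
digraphs in a different setting, where there is no fitness advantage and all $n$
individuals start with distinct types. We know of no earlier simplification of the
exponential lower bound of~\cite{DGRS}.

\section{Preliminaries}

Let $G=(V,E)$ be a strongly connected digraph on $n\geq2$ vertices, and let $d^+(x)$
be the out-degree of~$x$. A \emph{state} is a set $S\subseteq V$ of mutants, and $Y_t$
is the state after $t$ steps. In state~$S$, the \emph{rate} of an edge $(x,y)$ is
$r/d^+(x)$ if $x\in S$ and $1/d^+(x)$ otherwise. The rates sum to
$W(S)=n+(r-1)|S|$, which lies between $n$ and~$rn$. A step of the process chooses an
edge $(x,y)$ with probability proportional to its rate and gives $y$ the type of~$x$.

The \emph{drift} of a real function $f$ on states is
\[ Lf(S)=W(S)\,E[f(Y_{t+1})-f(Y_t)\mid Y_t=S]. \]
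In words, each edge contributes its rate times the change in~$f$ that it would cause.

\begin{lemma}\label{lem:drift}
Start the process in any state. Let $\tau$ be the first time that it is in a given
set of states, which includes $\emptyset$ and~$V$. Let $\delta\geq0$.
\begin{itemize}
\item[(a)] If $Lf(Y_t)\leq\delta$ whenever $t<\tau$, then
           $E[f(Y_\tau)-f(Y_0)]\leq\delta E[\tau]/n$.
\item[(b)] If $Lf(Y_t)\geq\delta$ whenever $t<\tau$, then
           $E[f(Y_\tau)-f(Y_0)]\geq\delta E[\tau]/(rn)$.
\end{itemize}
\end{lemma}
\begin{proof}
The chain is finite and can reach $\emptyset$ or~$V$ from every state, so
$E[\tau]<\infty$. We may therefore sum the expected increments, obtaining
$E[f(Y_\tau)-f(Y_0)]=E\bigl[\sum_{t<\tau}Lf(Y_t)/W(Y_t)\bigr]$. Now use
$n\leq W\leq rn$.
\end{proof}

\section{General digraphs}

\subsection{The family of graphs}\label{sec:family}

Let $c=4\ceil{r}$. The digraph $G_{r,M,N}$ consists of a clique~$K$ on $M$ vertices,
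with edges in both directions, and a directed path
\[ \underbrace{u_1\to u_2\to\dots\to u_N}_{P}\;\to\;
   \underbrace{v_{cN}\to\dots\to v_1\to v_0}_{Q}\,, \]
together with the following edges:
\begin{itemize}
\item one from each vertex of~$K$ to~$u_1$, and one from $v_0$ to each vertex of~$K$;
\item for $1\leq i\leq N$, one to~$u_i$ from each vertex of the \emph{block}
      $Q_i=\{v_{c(i-1)+1},\dots,v_{ci}\}$.
\end{itemize}
It is strongly connected and has $n=M+(c+1)N+1$ vertices. The out-degree is~$M$ in
$K\cup\{v_0\}$, it is~$1$ in~$P$, and it is~$2$ in the blocks. The only edge that
enters~$Q$ from outside comes from~$u_N$.

\subsection{Bounding the absorption time}\label{sec:lower}

\begin{restated}{thm:main}\THMmain\end{restated}
\begin{proof}
Suppose that the initial mutant is in~$K$, which has probability $M/n$. Let $\tau$ be
the first time that $K$ contains no mutant or $u_N$ is a mutant. Then
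$\tau\leq\Tabs$, and $Q$ contains no mutant before time~$\tau$. For a state~$S$ with
$k=|S\cap K|$, put
\[ g(S)=\sum_{j=0}^{k-1}\frac{r^{-j}}{M-j}
   \qquad\text{and}\qquad
   h(S)=\sum_{i\,:\,u_i\in S}w_i\,,\quad\text{where } w_i=\frac{2^{i-N}}{2r}\,. \]

\emph{Initial and final values.} Initially, $h-g=-1/M$. Since $(j+1)(M-j)\geq M$ for
$0\leq j<M$, we always have
\[ g\;\leq\;\frac1M\sum_{j\geq0}(j+1)r^{-j}
    \;=\;\frac{r^2}{M(r-1)^2}\;\leq\;\frac1{2r}\;=\;w_N\,. \]
At time~$\tau$, either $g=0$ or $h\geq w_N$, so $h-g\geq0$.

\emph{The drift of $g$ before time~$\tau$.} The number~$k$ falls at rate
$k(M-k+1)/M$, where the ``$+1$'' accounts for~$v_0$, and $g$ then loses
$r^{1-k}/(M-k+1)$. If $k<M$, then $k$ rises at rate $rk(M-k)/M$, and $g$ then gains
$r^{-k}/(M-k)$. Both products equal $kr^{1-k}/M$. So $Lg=0$ if $k<M$, and
$Lg=-r^{1-M}$ if $k=M$.

\emph{The drift of $h$ before time~$\tau$.} The edges from $K$ to~$u_1$ contribute at
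most $rw_1=2^{-N}$. Any other gain comes from a mutant~$u_i$ reproducing
onto~$u_{i+1}$, which contributes at most $rw_{i+1}=2rw_i$. But the block~$Q_i$
overwrites that same mutant at rate $c/2\geq2r$, which contributes at most $-2rw_i$.
So $Lh\leq2^{-N}$.

Lemma~\ref{lem:drift}(a), applied to $h-g$, now gives
$1/M\leq(r^{1-M}+2^{-N})\,E[\tau\mid Y_0\subseteq K]/n$. Therefore
\[ E[\Tabs]\;\geq\;\frac Mn\,E[\tau\mid Y_0\subseteq K]
           \;\geq\;\frac1{r^{1-M}+2^{-N}}\,.\qedhere \]
\end{proof}

\subsection{The bound is optimal for fitness below two}\label{sec:upper}

The lower bound is now complete. Here we show that \eqref{eq:original} cannot hold
for $G_{r,N}$ when $r<2$. Fix $1<r<2$, let $M=N$ be large, and allow implied constants
to depend on~$r$. We have $c=8$ and $n=10N+1$.

Call a vertex \emph{deviant} if its type differs from that of~$v_{8N}$. The process
has absorbed exactly when there are no deviants. Let $\sigma$ be the first time that
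there are no deviants or $u_N$ is deviant. The type of~$v_{8N}$ is constant up to and
including time~$\sigma$. When $Q$ contains a deviant, let $J$ be the largest index for
which $v_J$ is deviant. In steps taken before time~$\sigma$, the index $J$ cannot
increase, and $v_{J+1}$ overwrites~$v_J$ at rate at least~$1/2$.

\begin{lemma}\label{lem:time}
From any initial state, $E[\sigma]=O(r^N)$.
\end{lemma}
\begin{proof}
We wait in turn for $Q$, $K$ and~$P$ to be clear of deviants, stopping early if
time~$\sigma$ arrives. When the parts are cleared in this order, each stays clear. By
the remark on~$J$, clearing~$Q$ takes $O(Nn)=O(N^2)$ expected steps.

Once $Q$ is clear, the number~$k$ of deviants in~$K$ rises at rate at most
$rk(N-k)/N$ and falls at rate at least $k(N-k+1)/N$. Put
\[ s_k=\sum_{j=k}^N\frac Nj\,r^{j-k}
   \qquad\text{and}\qquad
   F(k)=\sum_{j=1}^k\frac{s_j}{N-j+1}\,, \]
with $s_{N+1}=0$. For $1\leq k\leq N$, we have $LF\leq\frac kN(rs_{k+1}-s_k)=-1$. By
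Lemma~\ref{lem:drift}(b), applied to~$-F$, clearing~$K$ takes at most $rnF(N)$
expected steps. Since $N/j\leq N-j+1$, we have
$s_k\leq r^{N-k}\sum_{i\geq0}(i+1)r^{-i}=O(r^{N-k})$. Hence
$F(N)=O\bigl(\sum_{i=1}^Nr^i/i\bigr)=O(r^N/N)$, and $rnF(N)=O(r^N)$.

Once $Q$ and $K$ are clear, the least index of a deviant in~$P$ cannot decrease, and
that deviant is overwritten at rate at least~$1$. So clearing~$P$ takes $O(N^2)$
expected steps.
\end{proof}

Let $B$ be the union of the sets $\{u_i\}\cup Q_i$ for $N-12<i\leq N$, so that
$|B|=108$.

\begin{lemma}\label{lem:success}
From any initial state with no deviant in~$B$, the process has absorbed at
time~$\sigma$ with probability at least~$1/2$.
\end{lemma}
\begin{proof}
Let $a$ be the sum of~$2^i$ over the deviant vertices~$u_i$. Let $b=2^{J/8}$, with
$b=0$ if $Q$ contains no deviant. Before time~$\sigma$, we have
$Lb\leq-\frac12(1-2^{-1/8})\,b\leq-b/32$.

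The edges from $K$ to~$u_1$ contribute at most~$4$ to~$La$. For each~$i$, group the
edge leaving~$u_i$ with the eight edges from $Q_i$ to~$u_i$. This group contributes at
most $r2^{i+1}\leq4\cdot2^i$ if $u_i$ is deviant, and at most
$8(r/2)2^i\leq8\cdot2^i$ if it is not. If $Q_i$ contains no deviant, the group
contributes at most~$0$, because a deviant~$u_i$ is then overwritten at rate at
least~$4$. Any block $Q_i$ that contains a deviant has $i\leq J/8+1$. Summing over
these blocks gives $La\leq4+32b$, and so $L(a+2^{10}b)\leq4$ before time~$\sigma$.

Initially, $a+2^{10}b\leq2^{N-11}+2^{N-2}<2^N/3$. If $u_N$ is deviant, then
$a\geq2^N$. By Lemmas \ref{lem:drift}(a) and~\ref{lem:time}, and because $r<2$,
\[ \Pr(\text{$u_N$ is deviant at time $\sigma$})
   \;\leq\;\frac13+\frac{4E[\sigma]}{2^Nn}\;=\;\frac13+o(1).\qedhere \]
\end{proof}

\begin{restated}{thm:sharp}\THMsharp\end{restated}
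\begin{proof}
The lower bound is Corollary~\ref{cor:main}(a). For the upper bound, call a step
\emph{local} if the head of its edge is in~$B$. The number of such edges does not
depend on~$N$, and each has rate between $1/2$ and~$2$. So, from any state, the next
local step occurs within $O(N)$ expected steps, and it uses any prescribed one of
these edges with probability $\Omega(1)$. Every vertex of~$B$ is reachable
from~$v_{8N}$ inside~$B$, so some sequence of $107$ edges inside~$B$ copies the type
of~$v_{8N}$ to all of~$B$. Thus, with probability $\Omega(1)$, the next $107$ local
steps leave no deviant in~$B$.

Divide the process into rounds. In each round, wait for $107$ local steps and then
continue until there are no deviants or $u_N$ is deviant. Whatever its initial state,
a round has expected length $O(r^N)$ by Lemma~\ref{lem:time}, and it ends in an
absorbing state with probability $\Omega(1)$ by Lemma~\ref{lem:success}. Hence
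$E[\Tabs]=O(r^N)$.
\end{proof}

\section{Regular digraphs}\label{sec:regular}

\begin{restated}{thm:regular}\THMregular\end{restated}
\begin{proof}
Let $S$ be a state of size~$k$, where $0<k<n$, and suppose that $m$ edges leave~$S$.
Then $1\leq m_k\leq m\leq k\Delta$ and, by regularity, exactly $m$ edges enter~$S$. A
function~$\phi$ of the number of mutants therefore has drift
\[ L\phi=\frac m\Delta\Bigl(r\bigl(\phi(k+1)-\phi(k)\bigr)
                             -\bigl(\phi(k)-\phi(k-1)\bigr)\Bigr). \]
We apply Lemma~\ref{lem:drift} with $\tau=\Tabs$ to three such functions.

For $\phi(k)=r^{-k}$, we have $L\phi=0$. This gives the well-known
value $p=(1-r^{-1})/(1-r^{-n})$ for the probability that the mutants win~\cite{LHN}.

For $\phi(k)=\sum_{j=1}^{k-1}1/j$, we have $L\phi\leq rm/(k\Delta)\leq r$. So
$pH_{n-1}\leq rE[\Tabs]/n$, and the lower bound follows from $p\geq(r-1)/r$.

For $\phi(k)=\sum_{j=1}^{k-1}(1-r^{j-k})/m_j$, we have
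$\phi(k)-\phi(k-1)=(r-1)\sum_{j=1}^{k-1}r^{j-k}/m_j$. So
$L\phi=(r-1)m/(\Delta m_k)\geq(r-1)/\Delta$, and
\[ \frac{r-1}{rn\Delta}\,E[\Tabs]\;\leq\;p\,\phi(n)
   \;\leq\;p\,(1-r^{-n})\sum_{j=1}^{n-1}\frac1{m_j}
   \;=\;\frac{r-1}{r}\sum_{j=1}^{n-1}\frac1{m_j}\,. \]
This is the first upper bound, and the second follows because each $m_j\geq1$.
\end{proof}

\end{document}
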